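\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[A short proof of large communities]{A short proof of the existence of large communities in a scale-free network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the preferential attachment process that at each step adds a vertex with probability $p\in(0,1)$, and otherwise adds an edge between existing vertices. Alves, Ribeiro and Sanchis proved that at time $2t$ it contains, asymptotically almost surely, a complete subgraph of order $t^{(1-\e)\frac{1-p}{2-p}}$. We give a short elementary proof. It rests on a one-line inequality for $1/(D-2)$, where $D$ is the total degree of three vertices. A few more lines give a complete subgraph whose order is a constant times $(t^{1-p}/\log t)^{1/(2-p)}$.
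\end{abstract}

\maketitle

\section{Introduction}

Preferential attachment was proposed by Barab\'asi and Albert \cite{BA} to explain the power-law degrees seen in real networks. In their model every edge is created together with one of its endpoints, so complete subgraphs, or \emph{communities}, have bounded order. Other power-law random graphs have communities of polynomial order \cite{JLN}. Preferential attachment produces them too, once old vertices may be joined to each other, as in \cite{CL,CF}.

The process we consider has a parameter $p\in(0,1)$ and starts from the graph $G_1$ made of one vertex with a loop. To \emph{draw} a vertex of $G_t$ means to choose it with probability proportional to its degree, where a loop counts twice. Given the past, $G_{t+1}$ results from one of two operations:
\begin{itemize}
\item \textit{Vertex-step} (probability $p$). Draw one vertex of $G_t$ and join it to a new vertex.
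\item \textit{Edge-step} (probability $1-p$). Draw two vertices of $G_t$ independently and join them. This may create a loop or a parallel edge.
\end{itemize}
Thus $G_t$ has at most $t$ vertices, and its degrees add up to $2t$. Our purpose is to give a simple proof of the main theorem of Alves, Ribeiro and Sanchis \cite{ARS17}.\footnote{In \cite{ARS17} the initial graph is called $G_0$. With that indexing $G_{2t}$ has undergone one more step, which cannot destroy a complete subgraph.}

\begin{theorem}[Large communities \cite{ARS17}]\label{thm:main}
Let $\e>0$. With probability tending to $1$ as $t\to\infty$, there are at least $t^{(1-\e)\frac{1-p}{2-p}}$ pairwise adjacent vertices in $G_{2t}$.
\end{theorem}

The exponent $\frac{1-p}{2-p}$ cannot be increased \cite{ARS21}. Put
\[
\ell_t:=\left(\frac{t^{1-p}}{\log t}\right)^{\frac{1}{2-p}}.
\]
De Ambroggio and De Ambroggio \cite{DD} recently raised the lower bound to order $\ell_t/f(t)$, for any function $f$ tending to infinity. A small addition to our proof removes the need for $f$.

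\begin{theorem}[Larger communities]\label{thm:log}
There is a constant $a=a(p)>0$ such that, with probability tending to $1$, there are at least $a\ell_t$ pairwise adjacent vertices in $G_{2t}$.
\end{theorem}

\textbf{Main ideas and organization.} As observed in \cite{ARS17}, vertices whose degrees in $G_t$ are somewhat larger than $\sqrt t$ are all joined to one another by time $2t$. The difficulty is to find many such vertices. Both \cite{ARS17} and \cite{DD} do so by studying the successive times at which a degree increases. They compare the logarithms of these times with sums of independent exponential variables. Loops cause an error at each stage of the comparison, and controlling the errors requires an upper bound on the degrees, obtained from Azuma's inequality.

In Section~\ref{sec:lower} we replace all of this by a single expectation. The total degree $D$ of a set of vertices grows by at most $2$ in a step, so the new value of $D-2$ never exceeds the old value of $D$. This forces $1/(D-2)$ to decay, in the mean, at a relative rate at least equal to that at which $D$ grows. Taking three vertices ensures that $D-2$ is positive. There is no error term, and no upper bound on the degrees is needed. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:comm}. Section~\ref{sec:log}, which that proof does not use, contains the addition needed for Theorem~\ref{thm:log}.

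Several ingredients come from earlier work. Grouping vertices into blocks and keeping one vertex from each is an idea of \cite{ARS17}, where the blocks are large. The threshold of order $\sqrt{t\log t}$, and the use of Markov's inequality to discard the candidates that miss it, are as in \cite{DD}. The expected reciprocal of the degree of one vertex is estimated by a similar one-step computation in \cite[Lemma~2]{ARSdiam}. That estimate has decay exponent $1/6$, which is too small to reach degree $\sqrt t$. Our observation is that shifting the degree by $2$ gives the full exponent $1-p/2$. The shifted reciprocal is a negative-order relative of the classical Gamma-ratio martingales for urns and preferential attachment trees; see \cite{Mori}. No result from these papers is used below.

\section{Lower bound for the degree}\label{sec:lower}

In this section we show that among any three old vertices, one is likely to have large degree. We number the vertices in order of arrival, write $d_t(v)$ for the degree of $v$ in $G_t$, and let $\F_t$ be the $\sigma$-algebra generated by $G_1,\dots,G_t$.

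\begin{definition}
A \emph{block} is a set of three vertices. As in \cite{ARS17}, we put $c_p:=1-p/2$.
\end{definition}

\begin{lemma}[Lower bound for the degree]\label{lem:degree}
Let $1\le s\le t$ and $h>0$. On the event that the block $A$ is present in $G_s$,
\[
\P\Big(\max_{v\in A}d_t(v)<h \;\Big|\; \F_s\Big)\le 3h\left(\frac st\right)^{c_p}.
\]
\end{lemma}

\begin{proof}
For $r\ge s$, let $D_r:=\sum_{v\in A}d_r(v)\ge3$ and $\Delta_r:=D_{r+1}-D_r$. A step makes $p+2(1-p)=2c_p$ draws on average, and each draw from $G_r$ falls in $A$ with probability $D_r/(2r)$. Hence
\begin{equation}\label{eq:drift}
\E[\Delta_r\mid\F_r]=\frac{c_pD_r}{r}.
\end{equation}
Since $0\le\Delta_r\le2$,
\begin{equation}\label{eq:key}
\frac{D_r-2}{D_{r+1}-2}=1-\frac{\Delta_r}{D_r+\Delta_r-2}\le 1-\frac{\Delta_r}{D_r}.
\end{equation}
By \eqref{eq:drift}, the right-hand side has conditional mean $1-c_p/r\le e^{-c_p/r}$, so
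\[
\E\left[\frac1{D_{r+1}-2}\;\middle|\;\F_r\right]\le \frac{e^{-c_p/r}}{D_r-2}.
\]
We iterate this for $s\le r<t$. As $D_s-2\ge1$ and $\sum_{r=s}^{t-1}1/r\ge\log(t/s)$, we get
\[
\E\left[\frac1{D_t-2}\;\middle|\;\F_s\right]\le\left(\frac st\right)^{c_p}.
\]
If all three degrees are less than $h$ at time $t$, then $1/(D_t-2)>1/(3h)$. The lemma now follows from Markov's inequality.
\end{proof}

\section{Communities in $G_{2t}$}\label{sec:comm}

Call a vertex of $G_t$ \emph{heavy} if its degree in $G_t$ is at least
\[
h:=K\sqrt{t\log t},\qquad\text{where }K:=\sqrt{24/(1-p)}.
\]
We first check that the heavy vertices become a community, and then count them.

\begin{lemma}\label{lem:join}
With probability at least $1-1/t$, the heavy vertices are pairwise adjacent in $G_{2t}$.
\end{lemma}

\begin{proof}
Condition on $\F_t$ and let $u\ne v$ be heavy. Degrees never decrease. So for $t\le r<2t$, given $\F_r$, the next step joins $u$ to $v$ with probability
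\[
2(1-p)\frac{d_r(u)\,d_r(v)}{(2r)^2}\ge\frac{(1-p)h^2}{8t^2}=\frac{3\log t}{t}.
\]
The probability that all these $t$ steps fail is therefore at most $e^{-3\log t}=t^{-3}$. There are at most $t^2$ pairs $u,v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\e<1$. Let
\[
n:=\Big\lceil t^{(1-\e)\frac{1-p}{2-p}}\Big\rceil,\qquad s:=\lceil 7n/p\rceil,
\]
and take $t$ large enough that $s\le t$. Let $B\in\F_s$ be the event that $G_s$ has at least $6n$ vertices. The number of vertices of $G_s$ is distributed as $1+\mathrm{Bin}(s-1,p)$, with mean at least $7n$ and variance at most $7n$. Thus $\P(B^c)\le7/n$ by Chebyshev's inequality.

On $B$, split the first $6n$ vertices into $2n$ consecutive blocks, and let $N$ count the blocks with no heavy vertex. By Lemma~\ref{lem:degree}, given $\F_s$, each block is counted with probability at most
\begin{equation}\label{eq:q}
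q:=3h\left(\frac st\right)^{c_p}=3K\left(\frac{s}{\ell_t}\right)^{c_p},
\end{equation}
where we used $\ell_t^{c_p}=t^{c_p}/\sqrt{t\log t}$. If $N<n$, there are at least $n$ heavy vertices. So Lemma~\ref{lem:join} gives
\begin{equation}\label{eq:final}
\P(G_{2t}\text{ has no community of order }n)\le\frac7n+\frac1t+\P(B,\,N\ge n).
\end{equation}
By Markov's inequality, the last term is at most $2nq/n=2q$. Finally, $n\to\infty$, and $q\to0$ because $s=o(\ell_t)$.
\end{proof}

\textbf{Remark.} We used only that $n\to\infty$ and $n=o(\ell_t)$. The same proof therefore gives the bound of \cite{DD}.

\section{Larger communities}\label{sec:log}

To take $n$ proportional to $\ell_t$, we extend \eqref{eq:key} to many blocks at once.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $n:=\lceil a\ell_t\rceil$ and define $s$, $B$, $N$ and $q$ as above, so that \eqref{eq:q} and \eqref{eq:final} hold for large $t$. Since $s/\ell_t\to7a/p$, we can fix $a=a(p)>0$ such that $q\le1/8$ for large $t$.

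Work on $B$ and fix $n$ of the $2n$ blocks. Let $X_r\in[3,\infty)^n$ list their total degrees at time $r\ge s$. The function
\[
F(x):=\prod_{i=1}^n\frac1{x_i-2}
\]
is convex on $(2,\infty)^n$, because its logarithm is. It satisfies $F(x+2e_i)=(1-2/x_i)F(x)$, where $e_i$ is the $i$-th unit vector. Write $x=X_r$ and $y=X_{r+1}-X_r$. The blocks are disjoint, so the nonnegative numbers $y_i$ add up to at most $2$. Hence $x+y$ is a convex combination of the points $x+2e_i$, with weights $y_i/2$, and of the point $x$. It follows that
\[
F(x+y)\le\Big(1-\sum_{i=1}^n\frac{y_i}{x_i}\Big)F(x).
\]
Applying \eqref{eq:drift} to each block, we get $\E[F(X_{r+1})\mid\F_r]\le e^{-nc_p/r}F(X_r)$. Since $F(X_s)\le1$, iteration yields $\E[F(X_t)\mid\F_s]\le(s/t)^{nc_p}$.

If none of the $n$ blocks has a heavy vertex, then $F(X_t)>(3h)^{-n}$. By Markov's inequality, this has conditional probability at most $q^n$. Summing over the choices of $n$ blocks,
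\[
\P(B,\,N\ge n)\le\binom{2n}{n}q^n\le(4q)^n\le2^{-n}.
\]
The right-hand side of \eqref{eq:final} thus tends to $0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ARS17}
C.~Alves, R.~Ribeiro and R.~Sanchis,
\emph{Large communities in a scale-free network},
J. Stat. Phys. \textbf{166} (2017), 137--149. arXiv:1509.04650.

\bibitem{ARSdiam}
C.~Alves, R.~Ribeiro and R.~Sanchis,
\emph{Diameter of P.A. random graphs with edge-step functions},
arXiv:1902.10165.

\bibitem{ARS21}
C.~Alves, R.~Ribeiro and R.~Sanchis,
\emph{Clustering in preferential attachment random graphs with edge-step},
J. Appl. Probab. \textbf{58} (2021), 890--908.

\bibitem{BA}
A.-L.~Barab\'asi and R.~Albert,
\emph{Emergence of scaling in random networks},
Science \textbf{286} (1999), 509--512.

\bibitem{CL}
F.~Chung and L.~Lu,
\emph{Complex Graphs and Networks},
CBMS Regional Conference Series in Mathematics 107, American Mathematical Society, 2006.

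\bibitem{CF}
C.~Cooper and A.~Frieze,
\emph{A general model of web graphs},
Random Structures Algorithms \textbf{22} (2003), 311--335.

\bibitem{DD}
C.~De Ambroggio and U.~De Ambroggio,
\emph{Very large cliques in a scale-free random graph},
arXiv:2606.18722 (2026).

\bibitem{JLN}
S.~Janson, T.~{\L}uczak and I.~Norros,
\emph{Large cliques in a power-law random graph},
J. Appl. Probab. \textbf{47} (2010), 1124--1135.

\bibitem{Mori}
T.~F.~M\'ori,
\emph{The maximum degree of the Barab\'asi--Albert random tree},
Combin. Probab. Comput. \textbf{14} (2005), 339--348.

\end{thebibliography}

\end{document}
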